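\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\overline G}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generic algebras over an arbitrary field]
{Generic algebras over an arbitrary field:\\ rationality for all submodules\\ and linear normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary field $k$ and an arbitrary dimension $n$, we obtain three results.

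(1) Every $\GL_n$-submodule of the space of structure constants of $n$-dimensional $k$-algebras has a rational field of invariants. This covers commutative, anticommutative and trace-free algebras. The commutative case answers a question of Popov.

(2) Generic algebras, generic commutative algebras and, for $n\geqslant4$, generic anticommutative algebras have normal forms defined by $n^2$ explicit linear equations with integer coefficients.

(3) Rationality extends to $d$-ary algebras if $d-1$ is prime to $n\geqslant 3$, and for all $d$ if $n=3,4,5$. In the same cases the moduli space of endomorphisms of degree $d$ of $\mathbf P^{n-1}$ is rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field and let $V$ be a $k$-vector space of dimension $n\geqslant1$, with a basis $e_1,\dots,e_n$ and the dual basis $x_1,\dots,x_n$. Set
$$G:=\GL(V),\qquad \M:=V^*\otimes V^*\otimes V.$$
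An element $m\in\M$ is a bilinear multiplication $(a,b)\mapsto ab$ on $V$, and the $G$-orbits in $\M$ are the isomorphism classes of $n$-dimensional algebras, associative or not. Write $L_a$ for left multiplication by $a$, and put $\tau(a):=\operatorname{tr}L_a$. The basic submodules of $\M$ are the following:
\begin{enumerate}[\hskip 2mm\rm(a)]
\item $\C$ and $\A$, defined by the identities $ab=ba$ and $aa=0$ respectively;
\item $\M_0$, where all left and right multiplications have trace zero, together with $\C_0:=\C\cap\M_0$ and $\A_0:=\A\cap\M_0$.
\end{enumerate}
We also use the module $\Q:=S^2V^*\otimes V$ of quadratic maps $V\to V$ and its submodule $\Q_0$ of maps with zero divergence.

For algebraically closed $k$ with $\operatorname{char}k\neq2$, Popov \cite{Po} proved that $k(\M)^G$ is rational over $k$. He showed that $k(\C)^G$ is stably rational and left its rationality open. He also proved that generic elements of $\M$ and $\C$ have normal forms, which fill an unspecified irreducible subvariety. Bekbaev \cite{Be2} later constructed a normal form for $\M$ over any field, given by nonlinear equations built from trace forms. His approach does not decide rationality; see \cite[Remarks 2.1 and 3.1]{Be1}.

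Two small trace-free cases have been studied over $\mathbf C$, and we claim no novelty for them over that field. For $n=3$, Katsylo and Mikhailov \cite{KM} identify $\C_0/G$ birationally with the moduli space of seven unordered points in the plane, whose rationality is, to our knowledge, due to Katsylo. For $n=4$, Tevelev \cite{Te} constructed a relative section of $\A_0$.

Our main result has no restriction on the field, the dimension or the submodule.

\begin{theorem}[Rationality for all submodules of $\M$]\label{main}
For every $G$-submodule $\N$ of $\M$, the field $k(\N)^G$ is rational over $k$.
\end{theorem}

For $\M$, $\C$ and $\A$ we prove more: the normal forms can be taken to fill an open subset of an affine subspace.

\begin{theorem}[Linear normal forms]\label{normal}
Let $\N$ be $\M$ or $\C$, or let $\N=\A$ and $n\geqslant4$. There are an affine subspace $\cS\subset\N$ of codimension $n^2$ and a nonempty open subset $\cS^0\subset\cS$ such that
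$$G\times\cS^0\to\N,\qquad (g,m)\mapsto g\cdot m$$
is an open embedding. For $\M$ and $\C$, the subspace $\cS$ is given by
\begin{equation}\label{nf}
e_1e_i=e_{i+1}\ \ (i<n),\qquad \textstyle\sum_jx_j(e_1e_n)=1,\qquad \tau(e_1)=\dots=\tau(e_n),
\end{equation}
and $\cS^0$ by $\det(\tau(e_ie_j))\neq0$. For $\A$, the equations are {\rm(A1)--(A4)} of Section~{\rm2}.
\end{theorem}

The bound $n\geqslant4$ is needed, since smaller anticommutative algebras have automorphism groups of positive dimension. Theorem \ref{normal} immediately gives explicit generators.

\begin{corollary}
In the three cases of Theorem {\rm\ref{normal}}, the field $k(\N)^G$ is freely generated by, respectively, $n^3-n^2$, $n^2(n-1)/2$ and $n^2(n-3)/2$ of the structure constants of the normal form.
\end{corollary}

These normal forms are built from $\tau$, so they say nothing about trace-free algebras. The main step towards Theorem \ref{main} is therefore the next statement.

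\begin{theorem}[Trace-free algebras]\label{free}
Let $\N$ be $\C_0$ with $n\geqslant3$, or $\A_0$ with $n\geqslant4$, or one of $\Q_0$, $\Q$ with $n=3$. Then $G$ acts generically freely on $\N$, and $k(\N)^G$ is rational over $k$.
\end{theorem}

The method also applies to operations with more arguments. Denote by $Z(n):=k(\Mat_n\oplus\Mat_n)^{\mathrm{PGL}_n}$ the center of the generic division algebra of degree $n$.

\begin{theorem}[$d$-ary algebras]\label{dary}
Let $n,d\geqslant3$. Let $U$ be $S^dV^*$, or a submodule of $(V^*)^{\otimes d}$ containing all symmetric tensors. Put $F:=k(U\otimes V)^G$.
\begin{enumerate}[\hskip 2mm\rm(i)]
\item If $\gcd(d-1,n)=1$, then $F$ is rational over $k$.
\item If $n$ divides $d-1$, then $F$ is isomorphic to a rational extension of $Z(n)$.
\item If $n\leqslant5$, then $F$ is rational over $k$ for every $d$.
\end{enumerate}
\end{theorem}

Part (iii) uses the rationality of $Z(n)$ over any field, proved by Formanek \cite{Fo} for $n=3,4$ and in the recent preprint of Belmans \cite{Bel} for $n=5$. We do not decide the rationality of $F$ when $n\geqslant6$ and $\gcd(d-1,n)>1$. By (ii), a positive answer for all $d$ would imply that $Z(n)$ is stably rational, which is an open problem in general.

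Let $\mathrm M_d^N$ be the moduli space of endomorphisms of degree $d$ of $\mathbf P^N$. Levy \cite{Le} proved that $\mathrm M_d^1$ is rational, and the question for $N\geqslant2$ is posed in \cite[Sect.\;10]{BD}.

\begin{corollary}\label{dyn}
Let $N,d\geqslant2$. If $\gcd(d-1,N+1)=1$ or $N\leqslant4$, then $\mathrm M_d^N$ is rational over $k$. In particular, $\mathrm M_2^N$ is rational for all $N$.
\end{corollary}

To prove Theorem \ref{free}, we send a tensor in $U\otimes V=\Hom(V^*,U)$ to its image in the Grassmannian $\Gr(n,U)$. After the trace is set to zero, the fibers are linear of dimension $n(n-1)$. This is exactly enough to exchange them for $n-1$ covectors, and then the following lemma applies.

\begin{lemma}\label{tri}
Let $Y$ be either a $G$-module having $(V^*)^{\oplus(n-1)}$ as a quotient, or the variety $\Gr(n,U)\times(V^*)^{\oplus(n-1)}$ for a $G$-module $U$ of dimension at least $n$. Then $k(Y)^G$ is rational over $k$.
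\end{lemma}

Section 2 contains the proof of Theorem \ref{normal}, Section 3 those of Lemma \ref{tri} and Theorem \ref{free}, and Section 4 the remaining ones.

\vskip 3mm
\noindent{\it Terminology and notation}
\vskip 1mm

Varieties are geometrically integral. Modules, submodules and invariants refer to algebraic groups, not to their groups of $k$-points. A field extension is \emph{rational} if it is finitely generated and purely transcendental, possibly trivial. The sign $\approx$ means birational isomorphism.

Stabilizers are group schemes, and the order of a finite group scheme is its length. An action is \emph{generically free} (locally free, in the language of \cite{Po}) if the stabilizers are trivial on a dense open subset.

We put $\bG:=\mathrm{PGL}(V)$ and let $T$ be its diagonal torus. The weight of $x_i$ is denoted by $\ep_i$. Thus the character group of $T$ is the root lattice, generated by the roots $\ep_i-\ep_j$. In Sections 3 and 4, indices are read modulo $n$, and the \emph{shift} is the permutation $i\mapsto i+1$. We write $x\wedge x':=x\otimes x'-x'\otimes x$.

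\section{Proof of Theorem \ref{normal}}

1. It suffices to find $\cS$, given by $n^2$ linear equations, and a nonempty open subset $\cS^0$ with the following property:

\smallskip
$(*)$ \emph{for every commutative $k$-algebra $R$ and every $m\in\cS^0(R)$, the basis $e_1,\dots,e_n$ is recovered from $m$ by a rule that commutes with isomorphisms of algebras.}
\smallskip

Indeed, by $(*)$ the map $G\times\cS^0\to\N$ is a monomorphism, so it is injective on tangent spaces. Both varieties are smooth, and the dimension of the source is at least $\dim\N$. Hence the dimensions agree and the map is \'etale. An \'etale monomorphism is an open embedding.

Throughout the proof, $\beta(a,b):=\tau(ab)$.

\vskip 1mm
2. Let $\N$ be $\M$ or $\C$. System \eqref{nf} has $n(n-1)+1+(n-1)=n^2$ equations. It implies $\tau=t\sum_jx_j$ for some $t\in R$, and then $\beta(e_1,e_i)=t=\tau(e_i)$ for all $i$. On $\cS^0$ the form $\beta$ is nondegenerate. So $e_1$ is the only vector with $\beta(e_1,\cdot)=\tau$, and the other basis vectors are $e_{i+1}=e_1e_i$. This is $(*)$.

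To see that $\cS^0\neq\varnothing$, take the commutative algebra with $e_1e_i=e_{i+1}$ for $i<n$, with $e_1e_n=e_n$, and with
$$e_ie_i=e_i-e_1,\qquad e_ie_j=e_1\qquad(i,j\geqslant2,\ i\neq j).$$
Here $\tau(e_i)=1$ for all $i$. All entries of the matrix of $\beta$ are $1$, except that $\beta(e_i,e_i)=0$ for $i\geqslant2$. Its determinant is $(-1)^{n-1}$.

\vskip 1mm
3. Let $\N=\A$ and $n\geqslant4$. Write $n=2r+1$ or $n=2r+2$. Put $V_j:=\langle e_1,\dots,e_j\rangle$, let $p\colon V\to V_{2r}$ be the coordinate projection, and set
$$e:=e_{2r+1},\qquad A:=p\circ L_e|_{V_{2r}}.$$
Define $\cS$ by the following conditions, all of which are linear in $m$:
\begin{enumerate}
\item[(A1)] $\tau=x_n$, and the form $x_n(ab)$ equals $\sum_{2i\leqslant n}x_{2i-1}\wedge x_{2i}$;
\item[(A2)] if $n$ is even, $e_{n-1}e_n=e_n$;
\item[(A3)] $p\big(\sum_{i\leqslant r}e_{2i-1}e_{2i}\big)=e_1$;
\item[(A4)] $Ae_{2i-1}\in\langle e_{2i}\rangle+V_{2i-2}$ for $i\leqslant r$, and $Ae_{2i}\in e_{2i+1}+V_{2i}$ for $i<r$.
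\end{enumerate}
Condition (A1) has $n(n+1)/2$ equations, (A2) adds $n-1$ if $n$ is even, (A3) adds $2r$, and (A4) adds $r^2+r(r-1)$. In both parities the total is $n^2$. Define $\cS^0$ by requiring that all $a_i:=x_{2i}(Ae_{2i-1})$ be invertible and, for even $n$, that $\det(A-1)$ be invertible.

We check $(*)$. By (A1), $\beta=\sum x_{2i-1}\wedge x_{2i}$. If $n$ is odd, then $V_{2r}=\ker\tau$, and $e$ is the only vector with $\beta(e,\cdot)=0$ and $\tau(e)=1$.

If $n$ is even, then $e$ is the only vector with $\beta(e,\cdot)=\tau$. The operator $L_e$ preserves $\ker\tau$, kills $e$, and induces $A$ on $\ker\tau/\langle e\rangle$. So $L_e-1$ is invertible on $\ker\tau$, and $e_n$ is the only vector $u$ with $eu=u$ and $\tau(u)=1$. Then $V_{2r}$ is the $\beta$-orthogonal complement of $\langle e,e_n\rangle$.

In both cases we have recovered $V_{2r}$, $p$, $A$ and the $e_j$ with $j>2r$. The bivector $\sum_{i\leqslant r}e_{2i-1}\wedge e_{2i}$ is determined by the symplectic form $\beta|_{V_{2r}}$, so (A3) recovers $e_1$. Suppose that $e_1,\dots,e_{2i-1}$ are known. The $\beta$-orthogonal projection of $Ae_{2i-1}$ along $V_{2i-2}$ is $a_ie_{2i}$, and $a_i=\beta(e_{2i-1},Ae_{2i-1})$. This gives $e_{2i}$. For $i<r$, the $\beta$-orthogonal projection of $Ae_{2i}$ along $V_{2i}$ is $e_{2i+1}$. This proves $(*)$.

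It remains to find a point of $\cS^0$. Apart from the equation $\tau=x_n$ and one equation common to (A1) and (A2), the four conditions involve disjoint sets of structure constants $c_{ij}^l:=x_l(e_ie_j)$. So we can satisfy everything except $\tau=x_n$, taking for $A$ the companion matrix of $t^{2r}-t^{2r-1}$ if $n$ is odd, and of $t^{2r}+t^{2r-1}-1$ if $n$ is even. Then the open conditions hold, and $\tau(e)=x_n(e)$.

For each $j\neq2r+1$ we now correct $\tau(e_j)$ by changing one constant $c_{ji}^i$ that occurs in no other equation. For odd $n$, take any $i\leqslant2r$ outside the pair $\{2s-1,2s\}$ that contains $j$; it exists because $r\geqslant2$. For even $n$, take $i=n-1$ if $j\leqslant2r$, and $i=1$ if $j=n$. \qed

\section{Proofs of Lemma \ref{tri} and Theorem \ref{free}}

We need two standard tools. The first is the No-Name Lemma; see \cite{RV}.

\begin{lemma}\label{noname}
Let a smooth affine group $H$ act on a variety, and let $E\to E'$ be a surjection of $H$-equivariant vector bundles over it. Suppose that $H$ acts generically freely on the total space of $E'$. Then it acts generically freely on $E$, and $k(E)^H$ is rational over $k(E')^H$.
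\end{lemma}

\begin{proof}
A dense open subset of $E'$ is an $H$-torsor. Over it, the bundle of affine spaces $E\to E'$ descends to the quotient.
\end{proof}

The second is Miyata's lemma \cite{Mi}: if a group $\Delta$ acts on a polynomial ring $L[x]$ by ring automorphisms preserving the field $L$, then $L(x)^\Delta=L^\Delta(f)$ for some invariant polynomial $f$. By induction on the number of variables, \emph{a triangular affine-linear action of a smooth $k$-group $H$ on an affine space has a rational field of invariants}. Here one takes $\Delta=H(k_s)\rtimes\mathrm{Gal}(k_s/k)$, with $k_s$ a separable closure of $k$.

\begin{proof}[Proof of Lemma {\rm\ref{tri}}]
The point $(x_2,\dots,x_n)$ has an open orbit in $(V^*)^{\oplus(n-1)}$. Its stabilizer $B$ consists of the matrices that differ from the identity only in the first row. It is smooth, connected and split solvable, so all its modules are triangular over $k$. We have $k(Y)^G=k(Y_0)^B$, where $Y_0$ is the fiber of $Y$ over this point.

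In the first case, $Y_0$ is an affine space on which $B$ acts affine-linearly. In the second case, $Y_0=\Gr(n,U)$ has such a space as an open subset, namely the set of complements to a $B$-stable subspace of codimension $n$ in $U$. The affine-linear functions on this space form a $B$-module. So the action is triangular, and Miyata's lemma applies.
\end{proof}

Next we study stabilizers in Grassmannians. In the two lemmas that follow, $k$ is algebraically closed. By a \emph{relation} in a $T$-module we mean a family of integers $(c_\lambda)$, indexed by its distinct weights, with $\sum c_\lambda\lambda=0$.

\begin{lemma}\label{torus}
Let $W\subset S_n$ be a subgroup and let $\nu$ be a $(T\rtimes W)$-module. Suppose that its weights generate the root lattice and that only the identity of $W$ fixes all relations. Then the action on $\nu$ is generically free.
\end{lemma}

\begin{proof}
If all weight components of $v\in\nu$ are nonzero, then $T_v$ is trivial, so the stabilizer of $v$ embeds in $W$. Suppose that $w$ lies in its image for a dense set of $v$. Then $w$ fixes every $T$-invariant rational function. Among these are the functions $\prod f_\lambda^{c_\lambda}$, where $(c_\lambda)$ is a relation and $f_\lambda$ is a nonzero linear form on the weight space $\nu_\lambda$. Comparing degrees on each weight space, we see that $w$ fixes $(c_\lambda)$. Hence $w=1$.
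\end{proof}

Let $U$ be a $G$-module on which the scalars act by a character, so that $\bG$ acts on $X:=\Gr(n,U)$. Call $N_0\in X$ \emph{admissible} if it is fixed by $T$ and by the shift, and is not preserved by any off-diagonal matrix unit of $\mathfrak{gl}(V)$.

The stabilizer $H\subset\bG$ of an admissible $N_0$ contains $T$ and has the same Lie algebra. Thus $H=T\rtimes W$, where $W$ is the group of permutations preserving $N_0$. Let $\nu$ be the normal space at $N_0$ to the orbit of $N_0$. Its weights, with multiplicities, are those of $\Hom(N_0,U/N_0)$ with each root removed once. The next lemma replaces Luna's slice theorem in arbitrary characteristic.

\begin{lemma}\label{slice}
Let $N_0$ be admissible.
\begin{enumerate}[\hskip 2mm\rm(i)]
\item Let $v\in\nu$ have a closed $H$-orbit and a finite stabilizer of order $h$. Let $N(t)$ be a curve with $N(0)=N_0$ whose tangent vector projects to $v$. Then the $\bG$-stabilizers of a general point of $X$, and of $N(t)$ for general $t$, are finite of order at most $h$.
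\item If $\nu$ satisfies the hypotheses of Lemma {\rm\ref{torus}}, then $\bG$ acts generically freely on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In an affine variety, the orbit of a point fixed by a maximal torus is closed \cite[Sect.\;2.13]{St}. The weight of the Pl\"ucker vector of $N_0$ is invariant under the shift, so this vector is fixed by the diagonal torus of $\mathrm{SL}(V)$. Its orbit is therefore closed, and some homogeneous $\mathrm{SL}(V)$-invariant $f$ of positive degree does not vanish on it. The set $X_f$ is affine and $\bG$-stable, and $\bG\cdot N_0$ is closed in it. Let $I$ be the ideal of this orbit.

Consider the deformation to the normal cone,
$$D:=\operatorname{Spec}k[X_f][t,t^{-1}I]\to\mathbf A^1.$$
It is an affine $\bG$-variety. Its fibers over $t\neq0$ are $X_f$, and its fiber over $0$ is $\bG\times^H\nu$. The point $[1,v]$ has a closed orbit and a finite stabilizer of order $h$, so it is properly stable.

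A reductive group acts properly on the open set of properly stable points \cite[Cor.\;2.5 and App.\;1.C]{GIT}. Over this set the stabilizer scheme is proper and affine, hence finite, so its order is upper semicontinuous. Thus the order is at most $h$ on a neighborhood of $[1,v]$. This neighborhood meets the set $t\neq0$. It also contains $(N(t),t)$ for general $t$, since this curve tends to $[1,v]$.

(ii) The sum of the distinct weights of $\nu$ is an element of the root lattice fixed by the shift, so it is zero. Hence a vector with all weight components nonzero has a closed $T$-orbit, and so a closed $H$-orbit. Now apply Lemma \ref{torus} and (i).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{free}}, except for $\A_0$ with $n=4$]\

1. Let $U$ and $N_0:=\langle b_1,\dots,b_n\rangle\subset U$ be one of the following:
\begin{enumerate}
\item[(C)] symmetric bilinear forms, $n\geqslant3$, with $b_i=x_i\otimes x_i$;
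\item[(A)] alternating bilinear forms, $n\geqslant5$, with $b_i=x_{i-1}\wedge x_i$;
\item[(Q)] quadratic forms, $n=3$, with $b_i=x_{i-1}x_i$.
\end{enumerate}
Write $\tau\colon U\otimes V\to V^*$ for the trace map, which in case (Q) is the divergence $q\otimes a\mapsto\partial_aq$. We prove the theorem for $\N=\ker\tau$ and for $\N=U\otimes V$.

In each case $N_0$ is admissible. Indeed, consider the derivation that sends $x_i$ to $x_j$, where $j\neq i$, and kills the other variables. In case (C) it moves $x_i\otimes x_i$ out of $N_0$, and in case (Q) it moves $x_ix_j$ out of $N_0$. In case (A), it keeps both $x_{i\pm1}\wedge x_i$ inside $N_0$ only if $j\in\{i+1,i+2\}\cap\{i-1,i-2\}$, and this set is empty.

In Steps 2 and 3 we work over an algebraically closed field and show that a general $N\in X=\Gr(n,U)$ has two properties:
\begin{enumerate}[\hskip 2mm\rm(a)]
\item its stabilizer $G_N$ acts generically freely on $V^*$;
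\item $V^*$ is a quotient of the $G_N$-module $(N\otimes V)\cap\ker\tau$.
\end{enumerate}

\vskip 1mm
2. Consider case (C) with $n\geqslant4$. The module $\nu$ has the weights $\ep_j+\ep_l-2\ep_i$ for distinct $i,j,l$. Their differences include all roots. The three weights attached to a set $\{i,j,l\}$ sum to zero. A permutation fixing all these relations preserves every three-element set, so it is trivial.

Consider case (A) with $n\geqslant6$. Neither of $x_{i\pm1}\wedge x_{i+3}$ lies in $N_0$. The four maps that send one of $x_{i\pm1}\wedge x_i$ to one of $x_{i\pm1}\wedge x_{i+3}$ have the weights
$$\alpha_i:=\ep_{i+3}-\ep_i\ \ \text{(twice)},\qquad \alpha_i^\pm:=\alpha_i\pm(\ep_{i+1}-\ep_{i-1}).$$
The $\alpha_i^\pm$ are not roots. So all three weights occur in $\nu$, and as $i$ varies they generate the root lattice. An element of $W$ that fixes the relation $\alpha_i^++\alpha_i^--2\alpha_i=0$ fixes $\alpha_i$, and hence fixes $i$.

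By Lemma \ref{slice}(ii), in both cases $G_N$ is the group of scalars. It acts on $N\otimes V$ and on $V^*$ with weight $-1$, so (a) and (b) hold.

\vskip 1mm
3. In the three remaining cases $\dim U=2n$, and $G_N$ is larger. We use the classical Hesse normal forms of nets of conics and of elliptic quintics. Choose a basis $q_i,q_i'$ of $U$, with the $q_i$ spanning $N_0$, as follows:
$$
\begin{array}{l|c|c}
&q_i&q_i'\\ \hline
\text{(C)},\ n=3&x_i\otimes x_i&x_{i-1}\otimes x_{i+1}+x_{i+1}\otimes x_{i-1}\\
\text{(Q)},\ n=3&x_{i-1}x_{i+1}&x_i^2\\
\text{(A)},\ n=5&x_{i-2}\wedge x_{i+2}&x_{i-1}\wedge x_{i+1}
\end{array}
$$
In all three cases $W=\{i\mapsto\pm i+c\}$ has order $2n$.

Let $\lambda_i$ be the weight of the map $q_i\mapsto q_i'$. The $\lambda_i$ are distinct, are not roots, and sum to zero. Since $\dim\nu=n$, these $n$ maps give a basis of $\nu$. Hence the $\bG$-translates of the spaces $\langle q_i+a_iq_i'\rangle_i$, with $a\in\mathbf A^n$, are dense in $X$.

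Let $\zeta\in\mathbf C$ be a primitive $n$th root of unity. The rule $\ep_i\mapsto\zeta^i$ identifies the root lattice with the ideal $(1-\zeta)$ of $\mathbf Z[\zeta]$. It sends $\lambda_i$ to $\pm3\zeta^i$ if $n=3$, and to $\pm\sqrt5\,\zeta^i$ if $n=5$. So the $\lambda_i$ span the sublattice $(1-\zeta)^2$, of index $n$. Thus $(\lambda_i)$ maps $T$ onto the torus $\prod a_i=1$, with kernel of order $n$. It follows that a general point of $X$ is a translate of
$$N(t):=\langle q_i+tq_i'\rangle_i$$
with general $t$. Moreover, $v=(1,\dots,1)\in\nu$ has a closed orbit and a stabilizer of order at most $2n^2$.

Let $\Gamma\subset G$ be generated by the scalars, by $W$, and by the group scheme $\mu_n=\{\diag(z^i)_i\mid z^n=1\}$. It acts on the $q_i$ and on the $q_i'$ by the same matrices, so it preserves $N(t)$. Its image in $\bG$ has order $2n^2$. By Lemma \ref{slice}(i), $G_{N(t)}=\Gamma$ for general $t$.

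Diagonal matrices act freely on the covectors with nonzero coordinates, so the $\Gamma$-stabilizer of such a covector is reduced. Up to scalars, $\Gamma$ has finitely many points, and a general covector is not an eigenvector of any nonscalar one. This proves (a).

For $c\in\mathbf Z/n$ define
$$\varphi_c\colon N(t)\otimes V\to V^*,\qquad (q_i+tq_i')\otimes e_j\mapsto\delta_{j,i+c}\,x_{i-c}.$$
Together these maps give an isomorphism $N(t)\otimes V\to(V^*)^{\oplus n}$. Each commutes with the scalars, the shift and $\mu_n$. The permutation $i\mapsto-i$ conjugates $\varphi_c$ into $\varphi_{-c}$ if $n=3$, and into $-\varphi_{-c}$ if $n=5$. Put
$$(\psi_1,\psi_2):=\begin{cases}(\varphi_0,\ \varphi_1+\varphi_{-1})&\text{if }n=3,\\ (\varphi_1-\varphi_{-1},\ \varphi_2-\varphi_{-2})&\text{if }n=5.\end{cases}$$
This is a $\Gamma$-equivariant surjection onto $V^*\oplus V^*$. In the three rows of the table, $\tau$ restricts to $\psi_1+t\psi_2$, to $2t\psi_1+\psi_2$ and to $t\psi_1+\psi_2$ respectively. For $t\neq0$ the coefficient of $\psi_2$ is nonzero, so $\psi_1$ maps the kernel of $\tau$ onto $V^*$. This proves (b).

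\vskip 1mm
4. Let $k$ be arbitrary again. Let $X^0\subset X$ be the open set of those $N$ for which $\tau(N\otimes V)=V^*$. It contains $N_0$. The spaces $E_N:=(N\otimes V)\cap\N$ form a $G$-equivariant vector bundle $E$ over $X^0$.

Consider the tensors in $\N$ which, as maps $V^*\to U$, are injective with image in $X^0$. They form an open subset of both $\N$ and $E$. This subset contains $\sum b_i\otimes e_{i+1}$. So $\N\approx E$ equivariantly.

We claim that over a dense open subset of $X$ there is an equivariant surjection of bundles $E\to X\times V^*$, defined over $k$. For $\N=U\otimes V$ take $\tau$. For $\N=\ker\tau$, put $K:=k(X)^G$. This field is infinite, since $\dim X>\dim\bG$. By Rosenlicht's theorem \cite[Thm.\;2]{Ros}, after shrinking $X^0$, the generic fiber $X_K$ of the quotient map is geometrically a single orbit. It is geometrically reduced, because a field is separable over a field of invariants. So over $\overline K$ it is $G/G_N$, with $N$ general.

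The $K$-space of equivariant bundle maps $E|_{X_K}\to X_K\times V^*$ therefore becomes $\Hom_{G_N}(E_N,V^*)$ after extension of scalars to $\overline K$. By (b), the surjections form a nonempty open subset of this space. That subset has a $K$-point, which proves the claim.

By (a), $G$ acts generically freely on $X\times V^*$. By Lemma \ref{noname}, it acts generically freely on $E$, and both fields
$$k(E)^G\qquad\text{and}\qquad k\big(X\times(V^*)^{\oplus(n-1)}\big)^G$$
are rational over $k(X\times V^*)^G$. The rank of $E$ is at least $n(n-1)$, so the first field is isomorphic to a rational extension of the second. The second is rational over $k$ by Lemma \ref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{free}} for $\A_0$ with $n=4$]\

1. Let $V'=\langle e_1,e_3\rangle$ and $V''=\langle e_2,e_4\rangle$, and identify both with $k^2$. The stabilizer of the unordered pair $\{V',V''\}$ is $G_1=G_0\rtimes\mathbf Z/2$, where $G_0=\GL_2\times\GL_2$. Let $\mathcal R\subset\A_0$ be defined by $V'V'=V''V''=0$. Its elements have the form
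$$ab=\alpha(b)a-\beta(a)b\qquad(a\in V',\ b\in V''),$$
with arbitrary linear maps $\alpha\colon V''\to\mathfrak{sl}(V')$ and $\beta\colon V'\to\mathfrak{sl}(V'')$. The factor $\mathbf Z/2$ interchanges $\alpha$ and $\beta$.

A general $m\in\mathcal R$ maps $\Lambda^2V$ onto $V$, as the example $\sum(x_{i-1}\wedge x_i)\otimes e_{i+1}$ shows. Its kernel is then $\Lambda^2V'\oplus\Lambda^2V''$. The corresponding projective line meets the Pl\"ucker quadric transversally in the two points $V'$ and $V''$. So $G\times^{G_1}\mathcal R\to\A_0$ is a monomorphism on a dense open subset. Both varieties have dimension $20$, so the map is birational. It remains to study the action of $G_1$ on $\mathcal R$.

\vskip 1mm
2. Let $J\colon k^2\to\mathfrak{sl}_2$ send $(b_1,b_2)$ to $\left(\begin{smallmatrix}0&b_1\\ b_2&0\end{smallmatrix}\right)$. Let $M\subset\GL_2$ be the group of monomial matrices and $s\in M$ the transposition. Define $\rho\colon M\to M$ by
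$$\rho(s)=s,\qquad\rho(\diag(l_1,l_2))=\diag(l_1/l_2,\,l_2/l_1).$$
A matrix normalizing the image of $J$ also normalizes its orthogonal complement for the trace form, which is the algebra of diagonal matrices. It follows that the stabilizer scheme of $\alpha=J$ in $G_0$ is $M_1=\{(g,\rho(g))\mid g\in M\}$. Likewise, that of $\beta=J$ is $M_2=\{(\rho(h),h)\mid h\in M\}$. Both orbits have dimension $6$, so $G_0/M_1\times G_0/M_2$ is open in $\mathcal R$.

For $(\gamma_1,\gamma_2)\in G_0\times G_0$ write $\gamma_1^{-1}\gamma_2=(P,Q^{-1})$. Then the invariants and the general stabilizers of $G_1$ on $\mathcal R$ are those of $(M\times M)\rtimes\mathbf Z/2$ on pairs of matrices. Here $\mathbf Z/2$ interchanges $P$ and $Q$, and
$$(g,h)\cdot(P,Q)=\big(gP\rho(h)^{-1},\ hQ\rho(g)^{-1}\big).$$

The weights of the entries $p_{11},p_{21},q_{11},q_{21}$ form a basis of the character group of the diagonal torus of $M\times M$. So this torus acts generically freely, with a section on which these four entries equal $1$. The functions
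$$u_i:=\frac{p_{i2}}{p_{i1}}\cdot\frac{q_{21}q_{22}}{q_{11}q_{12}},\qquad v_i:=\frac{q_{i2}}{q_{i1}}\cdot\frac{p_{21}p_{22}}{p_{11}p_{12}}\qquad(i=1,2)$$
are invariant under the torus. They generate its field of invariants, because $p_{i2}=u_iv_1/v_2$ and $q_{i2}=v_iu_1/u_2$ on the section.

The element $(s,1)$ interchanges $u_1,u_2$ and inverts $v_1,v_2$. Put $y_i=1/(1+u_i)$ and $z_i=1/(1+v_i)$. The group of components, which is dihedral of order $8$, acts through the generators
$$(y_1,y_2,z_1,z_2)\mapsto(y_2,y_1,1-z_1,1-z_2),\qquad (y,z)\mapsto(z,y).$$
This action is faithful, which proves generic freeness.

If $\operatorname{char}k=2$, an affine-linear action of a $2$-group is triangular, and Miyata's lemma gives rationality. Otherwise the action is linear in the coordinates $\xi=y_1+y_2-1$, $\eta=z_1+z_2-1$, $y_1-y_2$, $z_1-z_2$. On $(\xi,\eta)$ it is the faithful action by signed permutations, with field of invariants $k(\xi^2+\eta^2,\xi^2\eta^2)$. Lemma \ref{noname} completes the proof.
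\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{dary}, and Corollary \ref{dyn}}

Let $n\geqslant2$. Denote by $\M'\cong V^*\oplus V^*$ the module of multiplications $ab=\ell(a)b+\ell'(b)a$ with $\ell,\ell'\in V^*$, and by $\cL\cong V^*$ its submodule $\ell'=0$. The trace maps give
$$\M/\M_0\cong V^*\oplus V^*,\qquad \C/\C_0\cong\A/\A_0\cong\Q/\Q_0\cong V^*.$$
The module structure of $\M$ was determined by Pallikaros and Ward \cite{PW}. We include a short proof of the part that we use.

\begin{lemma}\label{sub}
Every submodule $\N\subset\M$ satisfies one of the following:
\begin{enumerate}[\hskip 2mm\rm(i)]
\item $\N\subset\M'$;
\item $\A_0\subset\N\subset\A\oplus\cL$;
\item $\C_0\subset\N\subset\C\oplus\cL$;
\item $\M_0\subset\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Under the general linear group, a submodule of the bilinear forms on a vector space has one of four \emph{types}: zero, the alternating forms, the symmetric forms, or all forms. Indeed, the alternating forms make up a simple or zero module, which is also the quotient of all forms by the symmetric ones. A submodule with a nonalternating form contains a weight vector $\ell\otimes\ell$, and hence all symmetric forms.

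For $0\neq\xi\in V^*$, let $r_\xi(m)$ be the restriction of the form $\xi(ab)$ to $\ker\xi$. We make three observations.

If all $r_\xi(m)$ are alternating, then $aa\in\langle a\rangle$ for all $a$. So $aa=\ell(a)a$ for some $\ell\in V^*$, and $m\in\A\oplus\cL$.

If all $r_\xi(m)$ vanish, then the component of $m$ in $\A$ satisfies $ab\in\langle a,b\rangle$. For $n\geqslant3$, its operator $L_a$ acts on $V/\langle a\rangle$ by a scalar $\ell(a)$. Passing to the quotients $V/\langle a,a'\rangle$ shows that $\ell$ is linear, and so $ab=\ell(a)b-\ell(b)a$. For $n=2$ every element of $\A$ has this form. Thus $m\in\M'$.

If all $r_\xi(m)$ are symmetric, the preceding observation applies to the commutator of $m$. So this commutator equals that of an element of $\cL$, and $m\in\C\oplus\cL$.

The type of $r_\xi(\N)$ does not depend on $\xi$. This gives the upper bounds in (i)--(iii).

For the lower bounds, let $\xi(v)=1$. Consider the one-parameter group that scales $v$ and fixes $\ker\xi$. The component of $m$ of weight $1$ is $r_\xi(m)\otimes v$, where the form is viewed on $V/\langle v\rangle$. So $\N$ contains the span $\N_0$ of all $b\otimes v$, where $v\neq0$ and $b$ is a form of the given type on $V/\langle v\rangle$. For the three nonzero types, $\N_0$ lies in $\A_0$, $\C_0$, $\M_0$ respectively.

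View $\M^*$ as the space of multiplications on $V^*$. If $m^*$ annihilates $\N_0$, then all $r_v(m^*)$ are symmetric, alternating or zero, respectively. By our observations, the annihilator has dimension at most $\dim\C+n$, $\dim\A+n$ or $2n$. Hence $\N_0$ is the whole of $\A_0$, $\C_0$ or $\M_0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]\

If $n=1$, then $\N$ has a dense orbit. The same holds in case (i) of Lemma \ref{sub}, where $\N$ is a sum of at most two copies of $V^*$. We exclude these cases.

Let $n=2$. Then $\A\oplus\cL=\M'$ and $\C_0=\M_0$, so $\N\supset\M_0$. If $\N\neq\M_0$, then $V^*$ is a quotient of $\N$, and Lemma \ref{tri} applies. The module $\M_0$ has dimension $4$ and contains the algebra $e_1e_1=e_2$, $e_2e_2=e_1$, $e_1e_2=e_2e_1=0$. Its automorphisms permute the two lines of zero divisors, and the diagonal ones satisfy $t_1^2=t_2$, $t_2^2=t_1$. So they are finite in number, and the orbit is dense.

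Let $n\geqslant3$. By Theorems \ref{normal}, \ref{free} and Lemma \ref{noname}, it suffices to map $\N$ onto one of the modules covered by those theorems. In case (iii), the projection along $\cL$ maps $\N$ onto $\C_0$ or $\C$. In case (ii) with $n\geqslant4$, it maps $\N$ onto $\A_0$ or $\A$.

Consider case (iv). The commutator map $\M\to\A$ has kernel $\C$, and the squaring map $\M\to\Q$ has kernel $\A$. By a dimension count, they send $\M_0$ onto $\A_0$ and onto $\Q_0$. So $\N$ maps onto $\A_0$ or $\A$, which settles $n\geqslant4$. It also maps onto $\Q_0$ or $\Q$, which settles $n=3$.

There remains case (ii) with $n=3$. If $\N=\A\oplus\cL$, then $V^*\oplus V^*$ is a quotient of $\N$, and Lemma \ref{tri} applies. Otherwise $\N$ is isomorphic to $\A_0$, $\A_0\oplus V^*$ or $\A$. Here $\A\cong V\otimes V\otimes\det^{-1}$ is the space of bilinear forms on $V^*$, up to a twist, and $\A_0$ consists of the symmetric ones. The stabilizer of a nondegenerate form is its group of isometries of determinant $1$. Take
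$$B_\lambda=\begin{pmatrix}0&1&0\\ \lambda&0&0\\ 0&0&1\end{pmatrix}.$$
The stabilizer of $B_1$ has dimension $3$; its reduced group is $\mathrm{SO}_3$, or $\mathrm{SL}_2$ in characteristic $2$. It has a two-dimensional orbit of isotropic covectors. For $\lambda\neq0,\pm1$, the matrix $B_\lambda^{-1}B_\lambda^{\top}$ is diagonal with distinct eigenvalues. So the stabilizer of $B_\lambda$ is diagonal, of dimension $1$.

Thus each of the three modules has, over $\overline k$, an orbit of codimension at most $1$. So $k(\N)^G$ has transcendence degree at most $1$. By L\"uroth's theorem in the Gordan--Igusa form, every such intermediate field of a rational extension of $k$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{dary}}]\

1. We first check, by Lemma \ref{slice}(ii), that $\bG$ acts generically freely on $X=\Gr(n,U)$.

For $U\subset(V^*)^{\otimes d}$, the space $N_0=\langle x_i^{\otimes d}\rangle_i$ is admissible. For distinct $i,j,l$, the module $\nu$ has the weights
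$$\lambda=2\ep_j-2\ep_i,\qquad\mu=\ep_j+\ep_l-2\ep_i,\qquad\kappa=2\ep_j+\ep_l-3\ep_i.$$
We have $\kappa-\mu=\ep_j-\ep_i$. A permutation that fixes the relation $\lambda+2\mu-2\kappa=0$ fixes $i$.

For $U=S^dV^*$, take $N_0=\langle x_i^{d-1}x_{i+1}\rangle_i$. It is admissible, because $x_i^{d-1}x_j\notin N_0$ for $j\neq i+1$. Let $\beta_i$ and $\gamma_i$ be the weights of the maps that send $x_i^{d-1}x_{i+1}$ to $x_{i+2}^d$ and to $x_{i+2}^{d-1}x_{i+1}$. These $2n$ weights are distinct and are not roots. We have $\beta_i-\gamma_i=\ep_{i+2}-\ep_{i+1}$ and
$$d\gamma_i+(d-1)(\gamma_{i-1}-\beta_i-\beta_{i-1})=0.$$
A permutation that fixes this relation fixes $\gamma_i=(d-1)(\ep_{i+2}-\ep_i)$, and hence fixes $i$.

\vskip 1mm
2. Put $K=k(X)^{\bG}$, and let $\alpha\in\operatorname{Br}K$ be the class of the generic $\bG$-torsor. Every multiple of $\alpha$ has index dividing $n$. Let $E$ be a $G$-bundle over $X$ on which the scalars act with weight $j$. Then $\mathbf P(E)$ descends to a Severi--Brauer variety over $K$ of class $j\alpha$.

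We use two standard facts on such varieties; see \cite[Ch.\;5]{GS} and \cite{Roq}. Each is birational to the product of an affine space and any smaller one of the same class. Each becomes a projective space over the function field of another one, provided its class is a multiple of the class of the other.

The module $U\otimes V$ is birational to the bundle with fibers $N\otimes V$. So $F=K(Y)$, where $Y$ has dimension $n^2-1$ and class $(1-d)\alpha$. Likewise $k(X)=k(X\times(V^*)^{\oplus n})^G=K(Y')$, where $Y'$ has dimension $n^2-1$ and class $-\alpha$. Let $Y_0$ and $Y_0'$ be the varieties of dimension $n-1$ in these two classes.

If $\gcd(d-1,n)=1$, each class is a multiple of the other. Following Roquette \cite{Roq}, we get
$$Y\approx Y_0\times\mathbf A^{n^2-n}\approx Y_0\times Y_0'\times\mathbf A^{(n-1)^2}\approx Y_0'\times\mathbf A^{n^2-n}\approx Y'.$$
Hence $F\cong k(X)$, which proves (i).

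\vskip 1mm
3. Let $R$ be a $G$-module with $\dim R\geqslant n$ on which the scalars act with a weight congruent to $1-d$ modulo $n$. Put
$$F_R:=k\big(\Mat_n\times\Mat_n\times\mathbf P(R)\big)^{\bG}.$$
We claim that $F$ and $F_R$ are isomorphic to rational extensions of one and the same field.

Let $\widehat T=T\rtimes S_n$, and let $O$ be the $\widehat T$-module of matrices with zero diagonal. It is generically free by Lemma \ref{torus}, applied to the relations between opposite roots. Put $K_0=k(O)^{\widehat T}$. Let $\alpha_0\in\operatorname{Br}K_0$ be the class of the $\bG$-torsor induced from the generic $\widehat T$-torsor. Let $F_0$ be the function field of the Severi--Brauer variety over $K_0$ of dimension $n-1$ and class $(1-d)\alpha_0$.

As in the work of Procesi and Formanek, diagonalizing the first matrix gives $Z(n)=k(k^n\oplus\Mat_n)^{\widehat T}$. By Lemma \ref{noname}, this field is rational over $K_0$. Over it, $F_R$ is the function field of a Severi--Brauer variety of class $(1-d)\alpha_0$ and dimension at least $n-1$. So $F_R$ is rational over $F_0$.

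The field $K_1:=k(X)^{\widehat T}$ is the function field of the variety of maximal tori of a $K$-form of $\bG$. By the theorem of Chevalley and Grothendieck \cite[Exp.\;XIV, Thm.\;6.1]{SGA}, this variety is rational over $K$. Its dimension is $n^2-n$, so $F\cong K_1(Y_0)$.

Write $U=N_1\oplus U'$, where $N_1$ is spanned by the $d$th powers $x_i^d$, and $U'$ is the sum of the other weight spaces. Then $\Hom(N_1,U')$ is a $\widehat T$-stable open subset of $X$. Taking the coefficient of $x_i^{d-1}x_j$ in the image of $x_i^d$ maps this module onto $O$. So $K_1$ is rational over $K_0$, and $\alpha$ agrees with $\alpha_0$ over $K_1$. Hence $K_1(Y_0)$ is rational over $F_0$. This proves the claim.

\vskip 1mm
4. The transcendence degree of $F$ is $n(\dim U-n)$, and that of $F_R$ is $n^2+\dim R$. Whenever the first is at least the second, Step 3 shows that $F$ is isomorphic to a rational extension of $F_R$. Note that $\dim U\geqslant\binom{n+2}{3}\geqslant2n+1$.

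If $n$ divides $d-1$, take for $R$ the trivial module of dimension $n$. Then $F_R$ is rational over $Z(n)$, and (ii) follows.

Since $Z(3)$, $Z(4)$ and $Z(5)$ are rational \cite{Fo}, \cite{Bel}, parts (i) and (ii) give (iii) unless $n=4$ and $d\equiv3\pmod 4$. In that case take $R=\Hom(k^5,\Lambda^2V)$. Then $F$ has transcendence degree at least $64$, and $F_R$ has transcendence degree $46$.

The group $G$ acts on $\Lambda^2V$ as the group of proper similitudes of the Pfaffian. By Witt's theorem, pulling back the Pfaffian makes $R$ generically an $\mathrm{SO}_6$-torsor over the space of quadratic forms on $k^5$. So $\bG$ acts generically freely on $\mathbf P(R)$, with rational quotient $\mathbf P^{14}$. By Lemma \ref{noname}, $F_R$ is rational over $k$, and hence so is $F$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{dyn}}]\

The function field of $\mathrm M_d^N$ is $k(S^dV^*\otimes V)^G$ with $n=N+1$. For $d\geqslant3$, apply Theorem \ref{dary}. Let $d=2$. If $\operatorname{char}k\neq2$, then $\Q\cong\C$, and Theorem \ref{normal} applies. If $\operatorname{char}k=2$ and $n=3$, use Theorem \ref{free}. If $\operatorname{char}k=2$ and $n\geqslant4$, polarization maps $\Q$ onto $\A$, and we conclude by Theorem \ref{normal} and Lemma \ref{noname}.
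\end{proof}

\end{document}
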